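\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\et}{\tilde e}
\newcommand{\ft}{\tilde f}
\newcommand{\PP}{\mathcal P}
\newcommand{\pb}{\mathbf p}
\newcommand{\rb}{\mathbf r}
\newcommand{\yb}{\mathbf y}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\title{Non-perfect Crystals and the Tensor Product Theorem for Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

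\begin{document}

\begin{abstract}
We study the set of paths built from an arbitrary tensor product of
Kirillov--Reshetikhin crystals of type $B_n^{(1)}$ or $C_n^{(1)}$, perfect
or not. For suitable boundary conditions it is shown to be a tensor product
of highest weight crystals and of crystals of the basic module of
$D_{n+1}^{(1)}$ or $A_{2n-1}^{(1)}$, as conjectured by Hatayama, Kuniba,
Okado, Takagi and Tsuboi. For perfect crystals of any affine type of rank
greater than two, the tensor product theorem is proved without the
assumptions made so far. The corresponding limit of the fermionic formula
is determined in all untwisted types, including $F_4^{(1)}$ and $G_2^{(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the set of paths $\PP(\pb,B)$ which Hatayama, Koga,
Kuniba, Okado and Takagi \cite{HKKOT} attached to a finite crystal $B$ and
a reference path $\pb$. They showed that it is a direct sum of highest
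weight crystals, gave a criterion for this sum to be a tensor product, and
verified the criterion in two cases: (a) $B^{1,l}$ of type $C_n^{(1)}$ with
$l$ odd; (b) $B^{1,l}\ot B^{1,m}$ of type $A_{n-1}^{(1)}$. It was then
conjectured in \cite[Section 3]{HKOTT} that a tensor product appears for
every product $B=\bigotimes_iB^{a_i,s_i}$ of Kirillov--Reshetikhin (KR)
crystals, the non-perfect factors being accounted for by the embeddings
\begin{equation}\label{eq:emb}
B_n^{(1)}\subset D_{n+1}^{(1)},\quad C_n^{(1)}\subset A_{2n-1}^{(1)},\quad
F_4^{(1)}\subset E_6^{(1)},\quad G_2^{(1)}\subset B_3^{(1)}\subset D_4^{(1)}.
\end{equation}

Suppose first that all factors are perfect, as in (b). Okado, Schilling and
Shimozono \cite{OSS} proved the tensor product theorem under two
assumptions: each factor lies in a coherent family, and the combinatorial
$R$-matrix is given on minimal elements by automorphisms. They checked these
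for one family in each nonexceptional type and for all KR crystals of type
$A_n^{(1)}$. Naoi's realization by Demazure crystals \cite{N2} covers all
perfect KR crystals of nonexceptional type, with multiples of $\La_0$ as
boundary weights. We show that neither assumption is needed
(Corollary \ref{cor:perfect}).

Suppose next that some factors are not perfect. Apart from (a), whose level
one character goes back to \cite{DJKMO}, we know of no family for which the
decomposition has been proved. Such crystals are related to Demazure crystals
in \cite{N1,LS}, but no tensor product is obtained there. The only
nonexceptional types with non-perfect KR crystals are $B_n^{(1)}$ and
$C_n^{(1)}$, and for them we treat every $B$.

To state the result, put $t_a=2/(\alpha_a,\alpha_a)$, where long roots have
square length $2$. Let
\begin{equation}\label{eq:k}
\{0=k_0<k_1<\dots<k_g\}=\{0\}\cup
\bigcup_i\{\lfloor s_i/t_{a_i}\rfloor,\lceil s_i/t_{a_i}\rceil\}.
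\end{equation}
Call $j\in\{1,\dots,g\}$ \emph{fractional} if $k_{j-1}<s_i/t_{a_i}<k_j$ for
some $i$, and \emph{integral} otherwise. For each integral $j$ take any
dominant integral weight $\la_j$ of level $k_j-k_{j-1}$. We construct $\pb$
such that
\begin{equation}\label{eq:intro}
\PP(\pb,B)\simeq\bigotimes_{j\ \mathrm{integral}}B(\la_j)\ \ot
\bigotimes_{j\ \mathrm{fractional}}\widetilde B
\end{equation}
as $P$-weighted crystals (Theorem \ref{th:main}). Here $\widetilde B$ is the
crystal of the basic module of $D_{n+1}^{(1)}$ or $A_{2n-1}^{(1)}$,
restricted along \eqref{eq:emb}.

The proof has three steps. First we extend to non-perfect crystals the
isomorphism of Kang and Kashiwara \cite{KK} which moves a finite crystal
past a highest weight crystal. The idea of using such an isomorphism is
taken from \cite{HKKOT,OSS}. Next we reorder finite words by the
$R$-matrix, which splits off the factors of \eqref{eq:intro} one at a time.
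Finally we identify the level one factors through the limit of the fermionic
formula.

This limit is computed for every $B$ in every untwisted type
(Theorem \ref{th:limit}), and all the embeddings \eqref{eq:emb} come out of
it. For $F_4^{(1)}$ and $G_2^{(1)}$ we obtain the statement about crystals
only in the cases of Remark \ref{rem:exc}.

\section{Crystals}

\subsection{Notation}
We use the conventions of \cite{HKKOT}. Thus $\g$ is an affine Lie algebra
with $a_0=1$, and we assume $\operatorname{rank}\g>2$. We write $P_k$ for
$(P_{cl}^+)_k$, and $\la_+$ for the weight obtained from
$\la=\sum\la_i\La_i$ by replacing negative coefficients with $0$. Then
\begin{equation}\label{eq:tensor}
\begin{split}
\ve(b\ot b')&=\ve(b)+(\ve(b')-\vp(b))_+,\\
\vp(b\ot b')&=\vp(b')+(\vp(b)-\ve(b'))_+ .
\end{split}
\end{equation}
In a regular crystal one has the standard inequalities
\begin{equation}\label{eq:mono}
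\ve_j(\et_ib)\ge\ve_j(b),\qquad \vp_j(\ft_ib)\ge\vp_j(b)\qquad(i\ne j),
\end{equation}
whenever the left sides are defined. To \emph{raise} an element means to
apply a sequence of $\et_i$'s to it. Every element of $B(\la)\ot X$ can be
raised into $u_\la\ot X$.

By a \emph{finite crystal} we mean a simple crystal which is the crystal
base of a finite-dimensional $U_q'(\g)$-module. (The third condition of
\cite[Definition 2.5]{HKKOT} is not used in the proofs of the results we
quote.) Its classically dominant extremal element is denoted by $u(B)$.
Any element of $B$ can be raised to any other \cite[Lemma 3.3]{KK}. We set
$B^{\le\la}=\{b\in B\mid\ve(b)\le\la\}$. The crystal $B$ is \emph{perfect} if
$\ve$ and $\vp$ are bijections from $B_{\min}$ to $P_{\lev B}$. Its tensor
powers are then perfect of the same level.

A \emph{word} is an element of a tensor product of finite crystals, and its
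components are its \emph{letters}. Two orderings of the same factors are
related by a unique isomorphism. We write $w\sim w'$ for corresponding words.

\subsection{KR crystals}\label{subsec:KR}
In the rest of this section $\g=B_n^{(1)}$ $(n\ge3)$ or $C_n^{(1)}$
$(n\ge2)$, and crystals are $P_{cl}$-weighted. The short nodes are $a=n$ for
$B_n^{(1)}$ and $1\le a<n$ for $C_n^{(1)}$. Let $\tau$ be the diagram
automorphism exchanging $0$ and $1$ if $\g=B_n^{(1)}$ with $n$ odd, and the
identity otherwise. The KR crystals $B^{a,s}$ are finite crystals
\cite{OS,O}. A tensor product of them is called a \emph{KR product}.
We need the following known facts.

\begin{itemize}
\item[(K1)] \cite{FOS2} $B^{a,s}$ has level $\lceil s/t_a\rceil$, and is
perfect if $t_a\mid s$. For short $a$, minimal elements of $B^{a,2l}$
satisfy $\vp(b)=\tau\ve(b)$.
\item[(K2)] \cite{FOS1,FOS2} $B^{a,s}$ is multiplicity free as a classical
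crystal. For short $a$, the classical highest weights $\mu$ of $B^{a,2k+1}$
have the following form in the usual coordinates. For $B_n^{(1)}$, all
$\mu_i$ lie in $\{\frac12,\frac32,\dots,k+\frac12\}$. For $C_n^{(1)}$,
$\mu_1,\dots,\mu_a$ lie in $\{1,3,\dots,2k+1\}$ and the other $\mu_i$ vanish.
Put $\Omega_k=B^{2,k}$ for $B_n^{(1)}$ and $\Omega_k=B^{1,2k}$ for
$C_n^{(1)}$. It has exactly one trivial classical component $\{o\}$, and
$\ve(o)=\vp(o)=k\La_0$.
\item[(K3)] \cite[Lemma 6.5]{ST} Each $B^{a,s}$ has a bijection $\tau$ with
$\tau\et_i=\et_{\tau(i)}\tau$.
\item[(K4)] \cite{O} There is an injection $S:B^{a,s}\to B^{a,2s}$ which
doubles $\ve$ and $\vp$ and satisfies $S\et_i=\et_i^2S$,
$S\ft_i=\ft_i^2S$.
\item[(K5)] \cite[Section 7]{ST} A KR product whose factors have level at
most $k$ carries a $\Z$-valued function which is unchanged by $\et_i$ for
$i\neq0$, and is lowered by $1$ under $b\mapsto\et_0b$ if $\ve_0(b)>k$.
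\end{itemize}

Applied to each letter, $S$ has the same properties on KR products. Since
these are connected, $S$ respects $\sim$.

For $\la\in P_k$ $(k\ge1)$ with classical part $\bar\la$, put
$Y_\la=\bigotimes_{a=1}^n(B^{a,1})^{\ot\la_a}$. Its weights lie in the convex
hull of the Weyl group orbit of $\bar\la$. Hence, with $\theta$ the highest
root,
\begin{equation}\label{eq:short}
\ve_0(c)\le(\theta,\bar\la)\le k\qquad\text{for all }c\in Y_\la .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $\la\in P_k$ and let $Y$ be a KR product whose factors have level at
most $k$. Then $B(\la)\ot Y\simeq\bigoplus_{c\in Y^{\le\la}}B(\la+\wt c)$.
\end{lemma}

\begin{proof}
Let $\la=k\La_0$. Any element can be raised into $u_\la\ot Y$, and then by
(K5) to a highest weight element. So the claim follows from
\cite[Proposition 2.4.4]{KMN}, applied to the affinization. In general
$B(\la)$ is the summand of $B(k\La_0)\ot Y_\la$ indexed by $u(Y_\la)$, by
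\eqref{eq:short}. Apply the first case to $Y_\la\ot Y$.
\end{proof}

\subsection{Crystals with core}

\begin{lemma}\label{lem:core}
Let $T$ be a finite crystal with more than one element. Every element of
$T\ot B(\la)$ can be raised to every element of $T\ot u_\la$. In particular
$T\ot B(\la)$ is connected and has no nontrivial automorphism.
\end{lemma}

\begin{proof}
Take $x\ot b$ with $\ve_j(b)>0$. Choose a sequence of $\et_i$'s raising $x$
to an element with $\vp_j=0$, and follow it by $\et_j$. When this sequence is
applied to $x\ot b$, some operator acts on $b$. By induction we reach
$T\ot u_\la$, where the $\et_i$ act on $T$. This proves the first claim.
Thus $T\ot u_\la$ is the smallest nonempty subset stable under raising. An
automorphism preserves it, and so fixes $u(T)\ot u_\la$.
\end{proof}

For coherent families of perfect crystals, the analogue of the next result
is \cite[Theorem 5.4]{KK}.

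\begin{proposition}\label{prop:core}
Let $a$ be short, $k\ge1$ and $\la\in P_k$. Then
\[
B^{a,1}\ot B(\tau\la)\simeq B(\la)\ot B^{a,2k+1}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $\La=k\La_0$ and $o'=\tau o\in\Omega_k$. For the moment
let $X=B^{a,s}$ with any $s\ge2k$, and set
\[
Z=\{x\in X\mid o\ot x\sim x\ot o',\ \ve(x)\ge\La,\ \vp(x)\ge\tau\La\}.
\]
If $o\ot x\sim x\ot o'$, comparing $\ve$ on both sides gives
$(\La-\ve(x))_+=(\tau\La-\vp(x))_+$. So either inequality in the definition
implies the other.

Let $x\in Z$. If $\ve_i(x)>\langle h_i,\La\rangle$, then $\et_i$ acts on $x$
in both $o\ot x$ and $x\ot o'$, and $\ve(\et_ix)\ge\La$ by \eqref{eq:mono}.
Hence $\et_ix\in Z$. Likewise $\ft_ix\in Z$ if
$\vp_i(x)>\langle h_i,\tau\La\rangle$. Therefore $Z$ is a crystal whose string
lengths are given by $\ve-\La$ and $\vp-\tau\La$.

Realize $B(\La)$ and $B(\tau\La)$ as paths in $\Omega_k$ with reference paths
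$\cdots\ot o\ot o$ and $\cdots\ot o'\ot o'$ \cite{KMN}. Define
$\psi:Z\ot B(\tau\La)\to B(\La)\ot X$ by
\[
x\ot(\cdots\ot o'\ot w)\longmapsto(\cdots\ot o\ot w')\ot x',\qquad
x\ot w\sim w'\ot x',
\]
where $w\in\Omega_k^{\ot M}$. By the definition of $Z$ this does not depend
on $M$, and it is injective. For large $M$, $\ve(w)$ exceeds the value of
$\ve$ on the path by $\tau\La$. So the tensor product rule shows that $\psi$
commutes with all $\et_i$ and $\ft_i$. Consequently $\psi$ is bijective if and
only if its image contains $u_\La\ot X$, that is,
\begin{equation}\label{eq:star}
\text{for each $x\in X$ and large $M$,}\quad
o^{\ot M}\ot x\sim z\ot w\ \text{ with }z\in Z .
\end{equation}

\emph{Step 2.} Let $s=2l$, and let $b\in X$ be the unique element with
$\ve(b)=l\La_0$. Write $o\ot b\sim x\ot c$. Both sides have $\ve=l\La_0$.
Hence $x=b$, $\wt c=0$ and $\ve(c)\le\vp(b)=l\tau\La_0$. By (K2) and (K3),
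$c=o'$, so that $b\in Z$.

By Lemma \ref{lem:sum}, any $u_{l\La_0}\ot x$ can be raised to
$u_{l\La_0}\ot b$. The same operators raise $u_\La\ot x$ to $u_\La\ot b$. Thus
$B(\La)\ot X$ is connected, $\psi$ is bijective and \eqref{eq:star} holds.

Now let $s=2k+1$. Apply $S$ to $o^{\ot M}\ot x$, and use \eqref{eq:star} for
the perfect crystal $B^{a,2s}$ with $2k$ in place of $k$. Since $S$ is
injective and respects $\sim$, we obtain \eqref{eq:star} for $X$. So $\psi$ is
bijective in this case too. From now on $s=2k+1$.

\emph{Step 3.} We show $Z\simeq B^{a,1}$. The set $Z$ is stable under $\et_i$
for $i\neq0$. Let $z\in Z$ be classically highest in $X$, of weight $\mu$.
If $\tau=1$, then $\vp_0(z)\ge k$, so $\mu+k\theta$ is a weight of $X$. Its
first coordinate and (K2) force $\mu=\omega_a$, the $a$-th classical
fundamental weight. If $\tau\neq1$, then $\mu_1-\mu_2=\vp_1(z)\ge k$, which
forces $\mu=\omega_n+k\omega_1$. In both cases $z$ is unique, and its weight
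in $Z$ is $\omega_a$.

For $B_n^{(1)}$, the weights of $Z$ lie below the minuscule weight $\omega_n$,
and their multiplicities are Weyl group invariant. So they form one orbit,
each occurs once, and they determine the arrows.

For $C_n^{(1)}$, $Z$ is the classical component of highest weight $\omega_a$.
Its $0$-arrows give an isomorphism of $\{2,\dots,n\}$-crystals from the part
with first coordinate $-1$ to the part with first coordinate $1$. Both parts
are connected, so there is only one such isomorphism. Hence $Z\simeq B^{a,1}$
in both types, which proves the proposition for $\la=\La$.

\emph{Step 4.} Tensor the isomorphism just obtained with $Y=Y_\la$ on the
right, and move $Y$ past $X$. Lemma \ref{lem:sum} and (K3) give
\[
\bigoplus_{c\in Y^{\le\La}}B^{a,1}\ot B(\tau(\La+\wt c))\simeq
\bigoplus_{c\in Y^{\le\La}}B(\La+\wt c)\ot X .
\]
The weight $\la$ occurs once among the $\La+\wt c$, and the others have
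classical part below $\bar\la$ in the dominance order. By induction on
$\bar\la$, the other summands are isomorphic in pairs. They are connected and
finite in number, so they can be cancelled.
\end{proof}

Fix $k\ge1$ and short nodes $a_1,\dots,a_h$ $(h\ge1)$, and put
\begin{equation}\label{eq:TX}
T=B^{a_1,1}\ot\cdots\ot B^{a_h,1},\quad
X=B^{a_1,2k+1}\ot\cdots\ot B^{a_h,2k+1},\quad \la^T=\tau^h\la .
\end{equation}
Repeated use of Proposition \ref{prop:core} gives an isomorphism
\[
\kappa:T\ot B(\la)\longrightarrow B(\la^T)\ot X\qquad(\la\in P_k),
\]
which is unique by Lemma \ref{lem:core}.

\begin{proposition}\label{prop:iota}
Let $Y$ be as in Lemma \ref{lem:sum}, $c\in Y^{\le\la}$ and $\mu=\la+\wt c$.
\begin{itemize}
\item[(1)] There is an injection $\iota_\la:T\to X$ with
$\kappa(x\ot u_\la)=u_{\la^T}\ot\iota_\la(x)$. It satisfies
$\iota_\la(\et_ix)=\et_i\iota_\la(x)$ if $\et_ix\ne0$, and
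\[
\ve(\iota_\la(x))=\ve(x)+\la^T,\qquad\vp(\iota_\la(x))=\vp(x)+\la .
\]
\item[(2)] There is $c^T\in Y^{\le\la^T}$ with $\la^T+\wt c^T=\mu^T$ such that
\[
T\ot B(\la)\ot Y\xrightarrow{\kappa\ot1}B(\la^T)\ot X\ot Y
\simeq B(\la^T)\ot Y\ot X
\]
restricts to $\kappa:T\ot B(\mu)\to B(\mu^T)\ot X$ on the summands indexed by
$c$ and $c^T$.
\item[(3)] $\iota_\la(x)\ot c\sim c^T\ot\iota_\mu(x)$, and the energy function
$H(\iota_\la(x)\ot c)$ does not depend on $x\in T$.
\item[(4)] $H(\iota_{\la^T}(x)\ot\iota_\la(x'))-H(x\ot x')$ does not depend on
$x,x'\in T$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The set $u_{\la^T}\ot X$ is stable under raising, so it contains
$\kappa(T\ot u_\la)$ by Lemma \ref{lem:core}. This defines $\iota_\la$, shows
that it commutes with $\et_i$, and gives
$\ve(x)=(\ve(\iota_\la(x))-\la^T)_+$. The inequality
$\ve_j(\iota_\la(x))\ge\langle h_j,\la^T\rangle$ holds when $\ve_j(x)>0$, and
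by \eqref{eq:mono} it passes from $x$ to $\et_ix$. Hence it holds for all $x$.
Both formulas now follow from \eqref{eq:tensor}.

(2) By Lemma \ref{lem:core} the summands are the connected components of the
two sides. Moreover $T\ot B(\mu)$ determines $\mu$, since
$\langle h_j,\mu\rangle$ is the minimum of $\vp_j$ on $T\ot u_\mu$. So the
image of $T\ot B(\mu)$ is a summand $B(\mu^T)\ot X$, and the restriction is
$\kappa$ by uniqueness.

(3) The relation is (2) evaluated at $x\ot u_\mu$. If $\et_0x\neq0$, then by
(1) $\et_0$ acts on the left factor of $\iota_\la(x)\ot c$ and on the right
factor of $c^T\ot\iota_\mu(x)$. So $H$ is constant along all arrows of $T$.

(4) By (1), whenever $\et_0(x\ot x')\ne0$, the operator $\et_0$ acts on the
same side of the two words. Now use the connectedness of $T\ot T$.
\end{proof}

\section{Paths}

For a path $p=\cdots\ot p(2)\ot p(1)$ we write $p|_N=p(N)\ot\cdots\ot p(1)$.
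By \eqref{eq:tensor}, $\pb$ is a reference path for $B$ exactly when every
$\ve(\pb|_N)$ has level $\lev B$. The set $\PP(\pb,B)$ consists of the $p$
with $p(j)=\pb(j)$ for $j\gg1$. For large $N$ we have
\begin{equation}\label{eq:path}
\ve(p)=\ve(p|_N)-\ve(\pb|_N),\qquad\vp(p)=\vp(p|_N).
\end{equation}
The weight of $p$ in $P$ is $\vp(p)-\ve(p)-E(p)\delta$, where
\[
E(p)=\sum_{j\ge1}j\bigl(H(p(j+1)\ot p(j))-H(\pb(j+1)\ot\pb(j))\bigr).
\]
By \cite[Theorem 3.7]{HKKOT}, $\PP(\pb,B)$ is a direct sum of crystals
$B(\la)$, and hence so is any tensor product of such sets. As in
\cite[Theorem 3.13]{HKKOT}, an isomorphism between two of them is obtained
from a weight preserving bijection between their highest weight elements.

\subsection{Energy function}
In this subsection and the next, $\g$ is arbitrary. We normalize the energy
function on $B\ot B'$ by $H(u(B)\ot u(B'))=0$. For words $w\in B$ and
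$w'\in B'$ we write $H(w|w')$ for its value at $w\ot w'$. If
$w'\ot w''\sim\tilde w''\ot\tilde w'$ and $w\ot w'\sim\hat w'\ot\hat w$, then
\cite[Section 3.1]{OSS}
\begin{equation}\label{eq:H}
\begin{split}
H(w\ot w'|w'')&=H(w'|w'')+H(w|\tilde w''),\\
H(w|w'\ot w'')&=H(w|w')+H(\hat w|w'').
\end{split}
\end{equation}
Following \cite{NY}, put
\[
D(b_1\ot\cdots\ot b_m)=\sum_{j=2}^mH(b_1\ot\cdots\ot b_{j-1}|b_j).
\]
The next lemma is standard (cf.\ \cite[Section 3.2]{OSS}).

\begin{lemma}\label{lem:D}
\begin{itemize}
\item[(1)] $D$ is invariant under $\sim$.
\item[(2)] $D(w\ot y)=D(w)+D(y)+\sum_jH(w|y^{(j)})$, where $y^{(j)}$ is the
$j$-th letter of $y$ moved to the left end of $y$. In particular, if all
letters of $y=y_N\ot\cdots\ot y_1$ lie in the same crystal, the last sum is
$NH(w|y_N)$.
\item[(3)] However $B$ is divided into letters,
$E(p)=D(p|_N)-D(\pb|_N)$ for $p\in\PP(\pb,B)$ and large $N$.
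\end{itemize}
\end{lemma}

\begin{proof}
(1) An exchange $b\ot b'\sim\tilde b'\ot\tilde b$ after a prefix $w$ affects
two terms of $D$. Their sum is $H(w|b)+H(b|b')+H(w|\tilde b')$, which is the
same for both words.

(2) This is the first rule in \eqref{eq:H}.

(3) By \eqref{eq:H} and induction on the length of $z$, we have
$D(w\ot z)=D(w)+H(w|z)+D(\tilde z)$ when $w\ot z\sim\tilde z\ot\tilde w$.
Since $\sim$ is the identity on $B\ot B$, this gives
$D(p|_N)=ND(p(N))+\sum_{j<N}jH(p(j+1)|p(j))$.
\end{proof}

\subsection{Perfect factors}

\begin{proposition}\label{prop:perfect}
Let $Y$ be a finite crystal with a reference path $\yb$, let $X$ be perfect of
level $l\ge\lev Y$, and let $\mu\in P_{l-\lev Y}$. Then $X\ot Y$ has level $l$,
and it has a reference path $\pb$ such that
\[
\PP(\pb,X\ot Y)\simeq B(\mu)\ot\PP(\yb,Y)\quad\text{as $P$-weighted crystals.}
\]
\end{proposition}

\begin{proof}
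Put $\la_N=\mu+\vp(\yb(N+1))\in P_l$. Let $\mathbf x_N\in X^{\ot N}$ be the
element with $\vp(\mathbf x_N)=\la_N$. The word $\mathbf x_{N+1}\ot\yb(N+1)$
has $\vp=\la_N$. By \eqref{eq:tensor} and perfectness, if we reorder it so that
$X^{\ot N}$ stands on the right, that part must be $\mathbf x_N$. We can
therefore define $\pb(N+1)\in X\ot Y$ by
\[
\mathbf x_{N+1}\ot\yb(N+1)\sim\pb(N+1)\ot\mathbf x_N .
\]
Then $\pb|_N\sim\mathbf x_N\ot\yb|_N$, and $\ve(\pb|_N)=\ve(\mathbf x_N)$ has
level $l$. Hence $X\ot Y$ has level $l$ and $\pb$ is a reference path. The
same relation shows that
\[
p|_N\sim\mathbf x_N\ot y|_N\qquad(N\gg1)
\]
defines an injection $y\mapsto p$ from $\PP(\yb,Y)$ to $\PP(\pb,X\ot Y)$.

A word $x\ot w\in X^{\ot N}\ot Y^{\ot N}$ has $\ve=\ve(\mathbf x_N)$ if and
only if $x=\mathbf x_N$ and $\ve(w)\le\la_N$. By \eqref{eq:path}, the highest
weight paths $p$ thus correspond bijectively to the $y$ with $\ve(y)\le\mu$,
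that is, to the highest weight elements $u_\mu\ot y$. For them
$\vp(p)=\mu+\vp(y)-\ve(y)$. Finally, for large $N$,
\[
D(p|_N)=D(\mathbf x_N)+D(y|_N)+NH(\mathbf x_N|\yb(N)),
\]
so $E(p)=E(y)$ by Lemma \ref{lem:D}.
\end{proof}

Starting from the trivial crystal, we obtain

\begin{corollary}\label{cor:perfect}
Let $B_1,\dots,B_m$ be perfect of levels $l_1\ge\dots\ge l_m\ge l_{m+1}=0$,
and let $\la_i\in P_{l_i-l_{i+1}}$. Then there is a reference path $\pb$ with
\[
\PP(\pb,B_1\ot\cdots\ot B_m)\simeq B(\la_1)\ot\cdots\ot B(\la_m)
\quad\text{as $P$-weighted crystals.}
\]
\end{corollary}

\subsection{Non-perfect factors}
We return to $\g=B_n^{(1)},C_n^{(1)}$. Let $T$ and $X$ be as in \eqref{eq:TX}
and let $Y$ be a KR product. Let $\rb$ and $\yb$ be reference paths for $T$ and
$Y$. Note that $T$ has level one by Lemma \ref{lem:sum}.

\begin{proposition}\label{prop:floor}
If $\lev Y=k$, then $X\ot Y$ has level $k+1$, and it has a reference path $\pb$
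such that
\[
\PP(\pb,X\ot Y)\simeq\PP(\rb,T)\ot\PP(\yb,Y)
\quad\text{as $P$-weighted crystals.}
\]
\end{proposition}

\begin{proof}
Put $\la_N=\vp(\yb(N+1))$ and $\la'_N=\tau^{hN}\la_N$. Let
$\iota_N:T^{\ot N}\to X^{\ot N}$ be the map $\iota_{\la_N}$ for $T^{\ot N}$.
By Proposition \ref{prop:iota}(3) there is $\pb(N+1)\in X\ot Y$ such that
\begin{equation}\label{eq:step}
\iota_{N+1}(\rb(N+1)\ot x)\ot\yb(N+1)\sim\pb(N+1)\ot\iota_N(x)
\end{equation}
for all $x\in T^{\ot N}$. Hence $\pb|_N\sim\iota_N(\rb|_N)\ot\yb|_N$, and
$\ve(\pb|_N)=\ve(\rb|_N)+\la_N'$ has level $k+1$. By (K1) this is the level of
$X\ot Y$, so $\pb$ is a reference path. By \eqref{eq:step},
\begin{equation}\label{eq:Phi}
p|_N\sim\iota_N(r|_N)\ot y|_N\qquad(N\gg1)
\end{equation}
defines an injection $\Phi:r\ot y\mapsto p$ from $\PP(\rb,T)\ot\PP(\yb,Y)$ to
$\PP(\pb,X\ot Y)$.

The map $\Phi$ preserves $\ve$ and $\vp$, by \eqref{eq:tensor},
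\eqref{eq:path} and Proposition \ref{prop:iota}(1). For large $N$,
\[
D(p|_N)=D(\iota_N(r|_N))+D(y|_N)+NH(\iota_N(r|_N)|\yb(N)).
\]
By Proposition \ref{prop:iota}(3),(4), the last term and the difference
$D(\iota_N(r|_N))-D(r|_N)$ do not depend on $r$. So $E(p)=E(r)+E(y)$.

It remains to prove that $\Phi$ is surjective. Let $p$ agree with $\pb$ beyond
position $N$, and write $p|_N\sim z\ot w\in X^{\ot N}\ot Y^{\ot N}$. Write
$u_{\la'_N}\ot z=\kappa(x\ot b)$ with $x\in T^{\ot N}$ and $b\in B(\la_N)$.
The crystal $B(\la_N)$ is the component of the path
$\cdots\ot\yb(N+2)\ot\yb(N+1)$. So for large $M$ we have $b=u_{\la_M}\ot w'$
in the summand of $B(\la_M)\ot Y^{\ot(M-N)}$ indexed by
$c=\yb(M)\ot\cdots\ot\yb(N+1)$. Let $c'$ be the element which Proposition
\ref{prop:iota}(2), applied to $T^{\ot N}$, assigns to $c$. Then
\[
\iota_{\la_M}(x)\ot w'\sim c'\ot z,\qquad
\iota_{\la_M}(x)\ot c\sim c'\ot\iota_N(x).
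\]
Put $x'=\rb(M)\ot\cdots\ot\rb(N+1)\ot x$ and write
$\iota_M(x')=z'\ot\iota_{\la_M}(x)$. The second relation and \eqref{eq:step}
give $\pb(M)\ot\cdots\ot\pb(N+1)\sim z'\ot c'$. The first then gives
\[
p|_M\sim z'\ot c'\ot z\ot w\sim\iota_M(x')\ot w'\ot w .
\]
Thus $p$ lies in the image of $\Phi$.
\end{proof}

To remove the hypothesis $\lev Y=k$ we impose a condition on $\rb$.

\begin{definition}
A reference path $\rb$ for a crystal of level one is called recurrent if
$\vp(\rb(N+1))=\La_0$ for infinitely many even $N$.
\end{definition}

\begin{lemma}\label{lem:absorb}
Let $\rb$ be recurrent, let $\la\in P_k$, and let $r\ot b$ be a highest weight
element of $\PP(\rb,T)\ot B(\la)$. Then for large $N$ the left component of
$\kappa(r|_N\ot b)$ is the highest weight element.
\end{lemma}

\begin{proof}
Write $r=\cdots\ot x_2\ot x_1$, where each $x_j$ lies in a single $B^{a,1}$.
Since $r$ is highest, $\xi_j=\ve(x_j)=\vp(x_{j+1})$ has level one. By
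hypothesis $\xi_j=\La_0$ for infinitely many even $j$. For such $j$ the letter
$x_{j+1}$ is classically lowest, so $\xi_{j+1}=\La_a$ with $a$ short.

Define $b_j\in B(\tau^j\la)$ by $b_0=b$ and
$\kappa(x_j\ot b_{j-1})=b_j\ot z_j$. Then
\begin{equation}\label{eq:xi}
\ve(b_j)\le\ve(x_j\ot\cdots\ot x_1\ot b)=\xi_j .
\end{equation}
If one $b_j$ is highest, so are all later ones. It is therefore enough to find
one.

Suppose that $B(\la)$ is a summand of $B(\la')\ot Y'$ as in Lemma
\ref{lem:sum}, and that $b=b'\ot c$. Then $r\ot b'$ is highest. By Proposition
\ref{prop:iota}(2) we have $b_j=b'_j\ot c_j$ with $c_j\in Y'$, where $b_j'$ is
the sequence attached to $r\ot b'$. Let $|b|$ be the number of $\ft_i$'s
leading from $u_\la$ to $b$. Then $|b'|\le|b|$. We argue by induction on
$|b|$, and for each value of $|b|>0$ we treat $\la=k\La_0$ first.

Let $\la=k\La_0$. Put $e=n$ for $B_n^{(1)}$ and $e=1$ for $C_n^{(1)}$. Take
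$\la'=k\La_e$ and $Y'=(B^{e,1})^{\ot k}$. The summand $B(k\La_0)$ is indexed
by the lowest weight element of $Y'$. The first operator applied to $u_\la$ is
$\ft_0$, and it acts on $Y'$. So $|b'|<|b|$, and by induction
$b_j=u_{k\La_e}\ot c_j$ for large $j$.

For $B_n^{(1)}$ we have $\ve_n(c_j)\le k$, hence $\ve_n(b_j)=0$. Choose a
large $j$ with $\xi_j=\La_n$. Then $b_j$ is highest by \eqref{eq:xi}.

For $C_n^{(1)}$, with the usual names for the elements of $B^{1,1}$,
\[
\ft_0^mu_\la=u_{k\La_1}\ot1^{\ot m}\ot\bar1^{\ot(k-m)}.
\]
For $m\ge1$ the operator $\ft_1$ acts on the left factor of this element, and
$\ft_2,\dots,\ft_n$ kill it. Hence for large $j$ the element $b_j$ has the
form $\ft_0^mu_\la$, and $\ve(b_j)=m\La_0$. Choose a large $j$ with
$\xi_j\ne\La_0$. Then $m=0$ by \eqref{eq:xi}.

Finally let $\la\ne k\La_0$, and take $\la'=k\La_0$, $Y'=Y_\la$. By what has
been proved, $b_j=u_{k\La_0}\ot c_j$ for large even $j$. Then $\ve_0(b_j)=0$
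by \eqref{eq:short}. Choose such a $j$ with $\xi_j=\La_0$ and use
\eqref{eq:xi} once more.
\end{proof}

\begin{proposition}\label{prop:nonperfect}
Let $\rb$ be recurrent, $\lev Y\le k$ and $\mu\in P_{k-\lev Y}$. Then $X\ot Y$
has level $k+1$, and it has a reference path $\pb$ such that
\[
\PP(\pb,X\ot Y)\simeq\PP(\rb,T)\ot B(\mu)\ot\PP(\yb,Y)
\quad\text{as $P$-weighted crystals.}
\]
\end{proposition}

\begin{proof}
Put $Y'=\Omega_k\ot Y$. By Propositions \ref{prop:perfect} and
\ref{prop:floor} the right side is isomorphic to $\PP(\rb,T)\ot\PP(\yb',Y')$
and to $\PP(\pb',X\ot Y')$, for suitable $\yb'$ and $\pb'$. We shall delete the
factors $\Omega_k$.

Define $\mathbf w_N\in\Omega_k^{\ot N}$ and $\pb(N)\in X\ot Y$ recursively,
starting from the empty word $\mathbf w_0$, by
\[
\pb'(N+1)\ot\mathbf w_N\sim\mathbf w_{N+1}\ot\pb(N+1).
\]
Then $\pb'|_N\sim\mathbf w_N\ot\pb|_N$. Since $\vp(\pb|_N)\le\vp(\pb'|_N)$ and
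the latter has level $k+1$, the crystal $X\ot Y$ has level $k+1$ and $\pb$ is a
reference path. The relation $p'|_N\sim\mathbf w_N\ot p|_N$ $(N\gg1)$ defines
an injection $p\mapsto p'$, and $E(p')=E(p)$ by Lemma \ref{lem:D}.

If $p$ is highest, then $\ve(p|_N)=\ve(\pb|_N)$, so $p'$ is highest.
Conversely let $p'$ be highest. Then $\vp(p'|_N)$ has level $k+1$, so the
inequality $\vp(p|_N)\le\vp(p'|_N)$ is an equality. Hence $p$ is highest and
has the same weight as $p'$.

It remains to show that every highest weight path $p'$ is in the image. Write
$p'=\Phi(r\ot y)$, with the notation of the proof of Proposition
\ref{prop:floor} for $Y'$. For large $N$ the component $B(\la)$ containing $y$
is a summand of $B(\la_N)\ot Y'^{\ot N}$, and $y=u_{\la_N}\ot y|_N$. By Lemma
\ref{lem:absorb}, Proposition \ref{prop:iota}(2) and \eqref{eq:Phi},
\[
p'|_N\sim c\ot z,\qquad c\in Y'^{\ot N},\quad z\in X^{\ot N},\quad
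\ve(c)\le\la'_N
\]
for large $N$. Move the factors $\Omega_k$ to the left end of $c$. They form an
element of $\Omega_k^{\ot N}$ with $\ve\le\la'_N$, and by perfectness there is
only one such element. Since the same argument applies to $\pb'$, this element
is $\mathbf w_N$.
\end{proof}

Combining the above results, we obtain

\begin{theorem}\label{th:factor}
Let $B=\bigotimes_iB^{a_i,s_i}$ be of type $B_n^{(1)}$ or $C_n^{(1)}$, and
define $k_j$ by \eqref{eq:k}. For integral $j$ take
$\la_j\in P_{k_j-k_{j-1}}$. For fractional $j$ let $T_j$ be the product of the
$B^{a_i,1}$ with $k_{j-1}<s_i/t_{a_i}<k_j$, and take a recurrent reference path
$\rb_j$ for $T_j$. Then there is a reference path $\pb$ such that
\[
\PP(\pb,B)\simeq\bigotimes_{j\ \mathrm{integral}}B(\la_j)\ \ot
\bigotimes_{j\ \mathrm{fractional}}\PP(\rb_j,T_j)
\quad\text{as $P$-weighted crystals.}
\]
\end{theorem}

\begin{proof}
The order of the factors is immaterial on both sides. We build up $B$ from the
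trivial crystal in increasing order of $s_i/t_{a_i}$. Perfect factors are added
one at a time, and non-perfect factors with the same value are added together.

Suppose that the product $Y$ formed so far has level $k_j$. If a perfect factor
comes next, its level is $k_j$ or $k_{j+1}$. We apply Proposition
\ref{prop:perfect} with $\mu=0$ or $\mu=\la_{j+1}$ accordingly. If non-perfect
factors with value $k+\frac12$ come next, then $k$ is $k_j$ or $k_{j+1}$. We
apply Proposition \ref{prop:nonperfect} with the same choice of $\mu$. (If
$k=0$, then $Y$ is trivial and there is nothing to prove.)
\end{proof}

\section{Fermionic formula}

In this section $\g$ is any untwisted affine Lie algebra. We put
$q=e^{-\delta}$ and omit the factor $e^{l\La_0}$ from characters of level $l$.
As usual $(z;q)_m=\prod_{i=0}^{m-1}(1-zq^i)$ and $(q)_m=(q;q)_m$.

\subsection{Definition}
Let $\nu$ be a finite list of pairs $(a_i,s_i)$. For finitely supported arrays
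$m=(m_{a,j})_{1\le a\le n,\,j\ge1}$ put
\begin{gather*}
\langle m,m'\rangle=\sum(\alpha_a,\alpha_b)\min(t_bj,t_ak)\,m_{a,j}m'_{b,k},
\qquad\gamma(m)=\sum jm_{a,j}\alpha_a,\\
\ell_\nu(m)=\sum_{i,j}\min(s_i,j)\,m_{a_i,j},\qquad
c_\nu(m)=\tfrac12\langle m,m\rangle-\ell_\nu(m),\qquad
\omega_\nu=\sum_is_i\omega_{a_i}.
\end{gather*}
The vacancy numbers $p_{a,j}$ of $m$ are defined by
$\sum p_{a,j}m'_{a,j}=\ell_\nu(m')-\langle m,m'\rangle$ for all $m'$. For a
dominant classical weight $\la$, the fermionic formula of \cite{HKOTY} is
\begin{equation}\label{eq:M}
M(\nu,\la)=\sum_mq^{c_\nu(m)}\prod_{a,j}
\frac{(q^{p_{a,j}+1};q)_{m_{a,j}}}{(q)_{m_{a,j}}}.
\end{equation}
The sum is over integral $m\ge0$ with $\omega_\nu-\gamma(m)=\la$ and all
$p_{a,j}\ge0$. With $\chi_\la$ the irreducible classical character, put
\[
G(\nu)=\sum_\la M(\nu,\la)\chi_\la,\qquad
J(\nu)=\sum_{m\ge0}\frac{q^{c_\nu(m)}e^{\omega_\nu-\gamma(m)}}
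{\prod_{a,j}(q)_{m_{a,j}}}.
\]
We quote three results.

\begin{itemize}
\item[(F1)] \cite{DK,L} The sum \eqref{eq:M} is unchanged if the conditions
$p_{a,j}\ge0$ are dropped.
\item[(F2)] The formula conjectured in \cite{KNS} holds \cite{G,BKP}:
\[
\ch V(l\La_0)=\frac1{(q)_\infty^n}\sum_m
\frac{q^{\langle m,m\rangle/2}e^{-\gamma(m)}}
{\prod_a\prod_{j<t_al}(q)_{m_{a,j}}}.
\]
Here $m_{a,j}\in\Z_{\ge0}$ for $j<t_al$, $m_{a,t_al}\in\Z$, and $m_{a,j}=0$ for
$j>t_al$.
\item[(F3)] $J(\emptyset)=\prod_{\alpha>0}(qe^{-\alpha};q)_\infty^{-1}$, the
product being over the positive classical roots. This is the limit
$l\to\infty$ of the character formula for the principal subspace of
$V(l\La_0)$ \cite[Theorem 1.2]{BKP}.
\end{itemize}

For simply laced types, a relation of the following kind between fermionic
forms and quotients of two series appears in \cite{M}.

\begin{lemma}\label{lem:J}
$M(\nu,\la)$ is the coefficient of $e^\la$ in
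$J(\nu)\prod_{\alpha>0}(e^{-\alpha};q)_\infty$.
\end{lemma}

\begin{proof}
Use (F1), and expand each factor by the $q$-binomial theorem:
\[
\frac{(q^{p+1};q)_m}{(q)_m}
=\sum_{m'+m''=m}\frac{q^{pm'}}{(q^{-1};q^{-1})_{m'}\,(q)_{m''}}.
\]
The total exponent of $q$ becomes
\[
c_\nu(m'+m'')+\ell_\nu(m')-\langle m'+m'',m'\rangle
=c_\nu(m'')-\tfrac12\langle m',m'\rangle .
\]
So $M(\nu,\la)$ is the coefficient of $e^\la$ in
$J(\nu)\cdot J(\emptyset)|_{q\to q^{-1}}$, where both factors are series in the
$e^{-\alpha_a}$ over $\mathbb Q(q)$. By Euler's identities, $q\to q^{-1}$ turns
$(qz;q)_\infty^{-1}$ into $(z;q)_\infty$. Now use (F3).
\end{proof}

\subsection{The limit}
Let $t=\max t_a$. Form a simply laced diagram $\widetilde\Gamma$ from the
classical Dynkin diagram by taking $t$ copies of its short part, each joined to
the long part by a simple edge. This gives $D_{n+1},A_{2n-1},E_6,D_4$ for
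$B_n,C_n,F_4,G_2$. Denote its root lattice by $\widetilde Q$, and its simple
roots and fundamental weights by $\tilde\alpha_{a,i}$ and $\tilde\omega_{a,i}$
$(1\le i\le t_a)$. Under \eqref{eq:emb}, $\tilde\alpha_{a,i}$ restricts to
$\alpha_a$.

For an array $\eta$ put $N_{a,j}=\sum_{i\ge j}\eta_{a,i}$ and
$\beta_k=\sum_a\sum_{i=1}^{t_a}N_{a,kt_a+i}\,\tilde\alpha_{a,i}$. Then
$\gamma(\eta)$ is the restriction of $\sum_k\beta_k$. Moreover, with
$\alpha_a^\vee=t_a\alpha_a$,
\begin{equation}\label{eq:norm}
\langle\eta,\eta\rangle
=\int_0^\infty\Bigl|\sum_aN_{a,\lceil t_au\rceil}\alpha_a^\vee\Bigr|^2du
=\sum_{k\ge0}|\beta_k|^2 .
\end{equation}
The second equality holds on each interval $[k,k+1]$. Indeed
$(\alpha_a^\vee,\alpha_b^\vee)$ is $2$, $-1$ or $0$ when both nodes are long,
and $t$ times one of these numbers otherwise. In particular the form is
positive definite.

Define $k_j$ from $\nu$ by \eqref{eq:k}. For integral $j$ put
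$V_j=V((k_j-k_{j-1})\La_0)$. For fractional $j$ let $V_j$ be the basic module
of $\widetilde\Gamma^{(1)}$, restricted to $\g$. There is one exception. If
$\g=G_2^{(1)}$ and only one of $k_{j-1}+\frac13$, $k_{j-1}+\frac23$ occurs among
the $s_i/t_{a_i}$, we take the basic module of $B_3^{(1)}$ instead.

\begin{theorem}\label{th:limit}
There is a nonnegative rational array $m^0$ with
$\langle m^0,\cdot\,\rangle=\ell_\nu$. Put $d=c_\nu(m^0)$, and let $L\nu$ be the
list $\nu$ repeated $L$ times. As $L\to\infty$ through the integers for which
$Lm^0$ is integral,
\[
q^{-L^2d}\,G(L\nu)\longrightarrow\ch(V_1\ot\cdots\ot V_g).
\]
For each such $L$ the left side is $1+O(q)$.
\end{theorem}

\begin{proof}
By additivity it suffices to construct $m^0$ for a single pair $(a,s)$. Put
$u=s/t_a$. We describe an array by the vectors
$\zeta_v=\sum_bm_{b,t_bv}\alpha_b^\vee$ $(v>0)$, where $b$ runs over the nodes
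with $t_bv\in\Z$. The required condition reads
\[
\sum_v(\zeta_v,\alpha_b^\vee)\min(v,j/t_b)
=(t_a\omega_a,\alpha_b^\vee)\min(u,j/t_b)\qquad\text{for all }b,j.
\]
If $u\in\Z$, take $\zeta_u=t_a\omega_a$. Otherwise let $u=k+\epsilon$ with
$0<\epsilon<1$. Write $t_a\omega_a=\sigma+\varpi$, with $\sigma$ in the span of
the short simple roots and $\varpi$ orthogonal to them. Take
\[
\zeta_u=\sigma,\qquad\zeta_k=(1-\epsilon)\varpi,\qquad
\zeta_{k+1}=\epsilon\varpi,
\]
omitting $\zeta_k$ if $k=0$. The condition holds for short $b$ by
orthogonality, and for long $b$ because $j/t_b$ is then an integer.

The vector $\sigma$ is nonzero and dominant for the connected short subdiagram,
so its coefficients are positive. Hence $\varpi$ is nonzero and dominant, and
its coefficients are positive too. Thus $m^0\ge0$. For general $\nu$, the
support $\Sigma$ of $m^0$ consists of all $(b,t_bk_j)$ with $j\ge1$, and of the
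$(b,s_i)$ with $b$ short and $s_i/t_{a_i}\notin\Z$.

The vacancy numbers of $Lm^0$ vanish, and $\gamma(Lm^0)=\omega_{L\nu}$. Also
\[
c_{L\nu}(Lm^0+\eta)=L^2d+\tfrac12\langle\eta,\eta\rangle .
\]
This proves the last assertion. Only finitely many integral $\eta$ which are
nonnegative off $\Sigma$ have a given norm, because for $k\ge k_g$ the
vanishing of $\beta_k$ implies that of all later ones. Therefore
\begin{equation}\label{eq:limJ}
\lim q^{-L^2d}J(L\nu)=\frac1{(q)_\infty^{|\Sigma|}}\sum_\eta
\frac{q^{\langle\eta,\eta\rangle/2}e^{-\gamma(\eta)}}
{\prod_{(a,j)\notin\Sigma}(q)_{\eta_{a,j}}},
\end{equation}
where $\eta_{a,j}\in\Z$ on $\Sigma$ and $\eta_{a,j}\in\Z_{\ge0}$ elsewhere.

Take the $N_{a,j}$ as summation variables. The differences
$N_{a,t_ak_j}-N_{a,t_ak_j+1}$ $(j\ge1)$ are unconstrained and do not occur in
the denominator. By \eqref{eq:norm}, the sum \eqref{eq:limJ} therefore factors
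over the intervals $[k_0,k_1],\dots,[k_{g-1},k_g],[k_g,\infty)$. The last
interval gives $J(\emptyset)$. An integral $j$ gives $\ch V_j$ by (F2).

Let $j$ be fractional. Outside the exceptional case, $\beta=\beta_{k_{j-1}}$
runs over all of $\widetilde Q$, and the factor is
\[
(q)_\infty^{-\operatorname{rank}\widetilde Q}
\sum_{\beta\in\widetilde Q}q^{|\beta|^2/2}e^{-\beta}.
\]
This is the character of the basic module \cite[Chapter 12]{Kac}.

In the exceptional case, the difference $m$ of the coefficients of two outer
simple roots of $D_4$ is nonnegative, and it carries $1/(q)_m$ instead of
$1/(q)_\infty$. Choose coordinates in which these roots are
$\epsilon_3\pm\epsilon_4$. Then $m$ is the last coordinate of $\beta$, and
$\epsilon_4$ restricts to zero. The factor is
\[
\frac1{(q)_\infty^3}
\sum_{\substack{x\in\Z^3,\ m\ge0\\ x_1+x_2+x_3+m\ \mathrm{even}}}
\frac{q^{(|x|^2+m^2)/2}e^{-x}}{(q)_m}.
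\]
Since $\sum_mq^{m^2/2}/(q)_m=\prod_{i\ge1}(1+q^{i-1/2})$, this is the character
of the even part of the Fock space of seven neutral fermions. That space is the
basic module of $B_3^{(1)}$.

Hence \eqref{eq:limJ} equals $J(\emptyset)\prod_j\ch V_j$. By Lemma
\ref{lem:J} and (F3), $q^{-L^2d}M(L\nu,\la)$ tends to the coefficient of
$e^\la$ in $\prod_{\alpha>0}(1-e^{-\alpha})\prod_j\ch V_j$. By Weyl's formula
this is the coefficient of $\chi_\la$ in $\prod_j\ch V_j$.
\end{proof}

\subsection{Level one}
Call a short node $a$ \emph{small} if $\tilde\omega_{a,1}$ is minuscule. Every
short node is small except the node $3$ of $F_4^{(1)}$. For small $a$, the
finite crystal $B^{a,1}$ \cite{K} is classically irreducible. Its $0$-strings
have length at most $(\theta,\omega_a)=1$, and it has level one.

For a product $B$ of such crystals, with list $\nu$, the $X=M$ theorem of
\cite{N1} reads
\begin{equation}\label{eq:XM}
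\sum_{b\in B}q^{D(b)}e^{\wt b}=G(\nu).
\end{equation}
Here $D$ is taken with respect to the letters $B^{a,1}$. There are no terms
coming from single letters, because these crystals are classically irreducible.

\begin{proposition}\label{prop:one}
Let $T=\bigotimes_iB^{a_i,1}$ with all $a_i$ small. Then $T$ has a recurrent
reference path $\rb$ such that $\PP(\rb,T)$ is the crystal of the restriction
to $\g$ of the basic module of $D_{n+1}^{(1)}$, $A_{2n-1}^{(1)}$, $E_6^{(1)}$,
$B_3^{(1)}$, for $\g=B_n^{(1)}$, $C_n^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$
respectively.
\end{proposition}

\begin{proof}
Choose $N$ so that the list $\nu$ of $B=T^{\ot N}$ has integral $m^0$. Then
$d=-\frac12\ell_\nu(m^0)$. By \eqref{eq:XM} and Theorem \ref{th:limit}, the
minimum of $D$ on $B^{\ot L}$ is $L^2d$. On $B$ it is attained at a single
element $v$, which is classically trivial.

If $\ve_0(b)\ge2$ for a word $b$, then $\et_0$ does not act on the leftmost
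letter of any reordering of $b$. By the definition of $H$ and induction on the
length, this implies $D(\et_0b)=D(b)-1$. Hence $\ve(v)=\vp(v)=\La_0$, and
$\rb=\cdots\ot v\ot v$ is a recurrent reference path for $T$.

Let $B^{a,1}$ be a factor of $T$, and write $v\sim v'\ot b^\natural$ with
$b^\natural\in B^{a,1}$. Since $\vp(b^\natural)\le\La_0$, the element
$b^\natural$ is classically lowest. For any $b\in B^{a,1}$, the word
$b^\natural\ot b$ then lies in the classical component of
$u(B^{a,1})^{\ot2}$. So $H(b^\natural|b)=0$, and \eqref{eq:H} gives
\[
H(v|b)=H(v'|b^\natural)=d-D(v'),
\]
which does not depend on $b$.

Let $\nu'$ be the list of $v'$. For integral $\eta$ we have
\[
c_{\nu'}(m^0+\eta)=d+\ell_{(a,1)}(m^0)+\tfrac12\sum_k|\beta_k|^2
+(\tilde\omega_{a,1},\beta_0)\ge d+\ell_{(a,1)}(m^0),
\]
because a minuscule weight has minimal length in its class modulo
$\widetilde Q$. By \eqref{eq:XM} the same lower bound holds for $D(v')$.
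Therefore $H(v|b)\le-\ell_{(a,1)}(m^0)$.

By Lemma \ref{lem:D}(2) there is thus a constant $h\le-\ell_\nu(m^0)=2d$ with
\[
D(v\ot y)=d+D(y)+Lh\qquad\text{for all }y\in B^{\ot L}.
\]
Taking $D(y)=L^2d$ and using $D(v\ot y)\ge(L+1)^2d$, we get $h=2d$. It follows
from Lemma \ref{lem:D}(3) that $E(\cdots\ot v\ot v\ot y)=D(y)-L^2d$. Hence
$\ch\PP(\rb,T)=\lim q^{-L^2d}G(L\nu)$, which is given by Theorem
\ref{th:limit}. A direct sum of crystals $B(\la)$ with this character is
determined by it.
\end{proof}

Together with Theorem \ref{th:factor}, this proves our main result.

\begin{theorem}\label{th:main}
Let $\g=B_n^{(1)}$ $(n\ge3)$ or $C_n^{(1)}$ $(n\ge2)$. Let $\widetilde B$ be the
crystal of the basic module of $D_{n+1}^{(1)}$ or $A_{2n-1}^{(1)}$ respectively,
restricted to $\g$. Let $B$ be any tensor product of KR crystals, and take any
$\la_j\in P_{k_j-k_{j-1}}$ for the integral indices $j$. Then there is a
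reference path $\pb$ such that
\[
\PP(\pb,B)\simeq\bigotimes_{j\ \mathrm{integral}}B(\la_j)\ \ot
\bigotimes_{j\ \mathrm{fractional}}\widetilde B
\quad\text{as $P$-weighted crystals.}
\]
\end{theorem}

\begin{remark}\label{rem:exc}
For $F_4^{(1)}$ and $G_2^{(1)}$, Propositions \ref{prop:perfect} and
\ref{prop:one} give the analogous isomorphism when $B$ is a product of perfect
crystals and copies of $B^{4,1}$ or $B^{2,1}$ respectively. For the other
non-perfect factors in these two types we have proved only Theorem
\ref{th:limit}. It gives the limit of the one dimensional sums wherever $X=M$
holds.
\end{remark}

\section{Examples}

\subsection{Example 1}
Let $\g=C_n^{(1)}$ and $B=B^{a,2k+1}$ with $a<n$. For every $\la\in P_k$,
Theorem \ref{th:main} gives $\pb$ with $\PP(\pb,B)\simeq B(\la)\ot\widetilde B$.
The right side does not depend on $a$. The case $a=1$ is case (a) of the
introduction. There one can take $N=2n$ in the proof of Proposition
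\ref{prop:one}, and
\[
v=1\ot2\ot\cdots\ot n\ot\bar n\ot\cdots\ot\bar1 .
\]
Each adjacent pair has $H=-1$, so $D(v)=-n(2n-1)$. This agrees with
$d=-\frac12|2n\,\tilde\omega_{1,1}|^2$.

\subsection{Example 2}
Let $\g=B_n^{(1)}$ and $B=B^{n,7}\ot B^{2,1}\ot B^{n,1}$. The numbers
$s_i/t_{a_i}$ are $\frac72,1,\frac12$, so $(k_0,\dots,k_3)=(0,1,3,4)$. The
indices $1$ and $3$ are fractional. For every $\la\in P_2$ there is $\pb$ with
\[
\PP(\pb,B)\simeq\widetilde B\ot B(\la)\ot\widetilde B .
\]

\subsection{Example 3}
Let $\g=G_2^{(1)}$, with short node $2$. For the list consisting of $(2,1)$
alone, or of $(2,2)$ alone, the limit in Theorem \ref{th:limit} is the character
of the basic module of $B_3^{(1)}$. For the list consisting of both pairs it is
the character of the basic module of $D_4^{(1)}$. This accounts for the chain
$G_2^{(1)}\subset B_3^{(1)}\subset D_4^{(1)}$ singled out in \cite{HKOTT}.

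\end{document}
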